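\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\theoremstyle{definition}
\newtheorem{instance}[theorem]{Example}
\newtheorem{situation}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\dd}{\mathrm{d}}
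\newcommand{\Sol}{\operatorname{Sol}^{0}(\mathcal{M}_{A,\beta})}

\title[Twisted GKZ functions and analytic functionals]
{Twisted GKZ hypergeometric functions and analytic functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Lee and Zhang identified the holomorphic solutions of certain twisted GKZ
systems, near an arbitrary point, with a relative homology group. We give a
short proof that uses no theory of \(\sD\)-modules. It rests on a comparison
of Taylor coefficients, a Poincar\'e lemma, and Cartan's Theorem~B, and it
applies to complex parameters as well.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

To an integral matrix \(A\) and a parameter vector \(\beta\), Gel'fand,
Kapranov and Zelevinsky \cite{GKZ89} attach a system \(\mathcal{M}_{A,\beta}\)
of linear differential equations. Periods of hypersurfaces in toric varieties
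satisfy such systems with \(\beta\) integral. Periods of cyclic covers, which
enter mirror symmetry through \cite{HLTY}, satisfy them with \(\beta\)
fractional. In the fractional case, Lee and Zhang \cite{LZ23} gave a
topological description of the space \(\Sol_b\) of holomorphic solution germs
at every point \(b\), singular points included. This note proves their theorem
directly.

Here is the statement for cyclic covers of degree \(d\ge2\). Let \(X\) be a
smooth projective toric variety of dimension \(n\) with toric boundary \(D\),
and let \(\mathcal{L}^{-1}\) be a big and nef toric line bundle on \(X\).
Suppose that \(0\) is interior to the polytope of \(\mathcal{L}^{-d}\). Let
\(A\) have the columns \((1,w)\), where \(w\) runs over the lattice points of
this polytope. As in \cite[\S2]{LZ23}, these columns are assumed to generate
\(\ZZ^{1+n}\). Put \(\beta=(1/d-1,0,\ldots,0)\).

\begin{theorema}[Lee--Zhang]
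\label{thm:intro}
Let \(b\in\HH^0(X,\mathcal{L}^{-d})\), let \(U_b=X\setminus\{b=0\}\), and let
\(\sL_{\beta,b}\) be the local system on \(U_b\) defined by the branches of
\(b^{1/d-1}\). Then
\[
\Sol_b\cong\HH_n(U_b,U_b\cap D;\sL_{\beta,b}).
\]
\end{theorema}

The full result \cite[Theorem~2.4]{LZ23} allows several line bundles and other
rational exponents. Theorem~\ref{thm:main} below contains it. We state that
theorem for complex \(\beta\), since the proof is the same.

For non-resonant \(\beta\), the description of solutions by twisted cycles goes
back to \cite{GKZ90}. Relative cycles were used by Huang, Lian, Yau and Zhu
\cite{HLYZ} for Calabi--Yau hypersurfaces, and then in \cite{LZ20} for
\(\beta=(-1,\ldots,-1,0,\ldots,0)\). The proof in \cite{LZ23} starts from
Reichelt's theorem \cite{Rei}, which expresses \(\mathcal{M}_{A,\beta}\) as the
Fourier--Laplace transform of a direct image from a torus (see also
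\cite{SW,Ste}). It then computes exponentially twisted direct images, proves
their regularity, and applies a Mayer--Vietoris resolution, the
Riemann--Hilbert correspondence and Verdier duality. Along the way it describes
the whole de Rham complex of \(\mathcal{M}_{A,\beta}\), which we do not
consider. More recently, Fu \cite{Fu} and Lee \cite{Lee} have studied related
systems through algebraic logarithmic complexes on toric resolutions. They
obtain, respectively, a rank formula and a comparison with relative cohomology,
both for nondegenerate \(b\).

Our proof uses none of these results. Let \(X'\) be the projective toric
variety defined by \(A\), which need not be normal, and let \(W\) be the affine
variety \(X'\setminus\{b=0\}\). There are three steps.
\begin{enumerate}
\item After rescaling, the Taylor coefficients of a germ at \(b\) are the
moments of an analytic functional. The GKZ equations say exactly that this
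functional factors through the top cohomology of a twisted holomorphic de Rham
complex on \(W\) (\S\ref{sec:reduction}).
\item At each point of \(W\) outside the torus, a one-parameter subgroup shows
that this complex is exact (\S\ref{sec:local}).
\item Since \(W\) is Stein, the complex therefore computes relative cohomology
(\S\S\ref{sec:zero}--\ref{sec:proof}).
\end{enumerate}

Each step has antecedents. The rescaling in (1) is a form of the Fantappi\`e
transform \cite{APS}. Algebraic versions of it occur in \cite{DL}, \cite{Bat}
and \cite[\S3]{AS}, and solutions at a point are treated as functionals on
coinvariants in \cite{BHLSY}. Step (2) is classical for normal crossing
divisors \cite{Del,EV}, and Ogus \cite{Ogus} studies logarithmic de Rham
complexes with toric singularities. The closest argument we know is that of
Adolphson and Sperber \cite[Lemma~2.6]{AS}, who use the same contraction with a
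facet normal, on algebraic complexes and for non-resonant \(\beta\). The two
topological observations in \S\ref{sec:zero} appear in \cite[\S2]{LZ20} and
\cite[\S7]{LZ23}.

What we add is to carry out all the steps with holomorphic functions, on the
singular space \(W\) itself. Convergent solutions correspond directly to
continuous functionals, so no regularity theorem and no comparison of algebraic
with analytic de Rham cohomology is needed. Step (2) is insensitive to the
singularities of \(X'\) and of \(\{b=0\}\), so non-normal \(A\) and degenerate
\(b\) need no separate treatment.

\section{GKZ systems and the main theorem}
\label{sec:gkz}

We write \(\NN=\{0,1,2,\ldots\}\). Sheaves are taken in the classical topology,
and \(\sO\) denotes holomorphic functions.

\begin{situation}\textbf{The system.}
\label{sit:system}
Let \(A\) be a matrix with columns
\[
\mathbf{a}_{k,j}=(e_k,w_{k,j})\in\ZZ^r\times\ZZ^n
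\qquad(1\le k\le r,\ 1\le j\le m_k),
\]
where \(e_1,\ldots,e_r\) is the standard basis of \(\ZZ^r\) and
\(w_{k,j}=(w^1_{k,j},\ldots,w^n_{k,j})\). The columns are assumed to generate
\(\ZZ^{r+n}\). Put \(V_k=\CC^{m_k}\) and \(V=\prod_kV_k=\CC^m\). Let
\(y_{k,j}\) be the coordinates on \(V\), let \(x_{k,j}\) be the dual
coordinates on \(V^\vee\), and write
\(\partial_{k,j}=\partial/\partial x_{k,j}\). For
\[
\beta=(\beta_1,\ldots,\beta_r,\gamma_1,\ldots,\gamma_n)\in\CC^{r+n},
\]
the module \(\mathcal{M}_{A,\beta}\) is the quotient of the Weyl algebra of
\(V^\vee\) by the left ideal generated by
\begin{gather*}
\partial^{\nu_+}-\partial^{\nu_-}\qquad(\nu_\pm\in\NN^m,\ A\nu_+=A\nu_-),\\
E_k=\sum_jx_{k,j}\partial_{k,j}-\beta_k,\qquad
E'_i=\sum_{k,j}w^i_{k,j}x_{k,j}\partial_{k,j}-\gamma_i,
\end{gather*}
for \(1\le k\le r\) and \(1\le i\le n\). Thus \(\Sol_b\) is the space of germs
\(F\in\sO_{V^\vee,b}\) killed by these operators.
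\end{situation}

\begin{situation}\textbf{Hypothesis.}
\label{sit:hyp}
A \emph{facet form} is a primitive integral linear form on \(\ZZ^{r+n}\) that
is nonnegative on the cone \(\mathbb{R}_{\ge0}A\) and vanishes on one of its
facets. We assume:
\begin{itemize}
\item[(H1)] \(\beta_k\notin\NN\) for \(1\le k\le r\);
\item[(H2)] \(\ell(\beta)\notin\NN\) for every facet form \(\ell\).
\end{itemize}
Condition (H2) is known as semi-nonresonance \cite{Sai}. Lee and Zhang assume
that \(\gamma=0\), that \(\beta_k\in\mathbb{Q}\setminus\ZZ\), and that
\(-\beta\) is interior to \(\mathbb{R}_{\ge0}A\). In that case (H1) is clear,
and (H2) holds because \(\ell(\beta)<0\).
\end{situation}

\begin{situation}\textbf{The toric data.}
\label{sit:toric}
The torus \(T=(\CC^*)^n\) acts on \(\PP=\prod_k\PP V_k\) by
\(y_{k,j}\mapsto t^{w_{k,j}}y_{k,j}\). Since the columns of \(A\) generate the
lattice, the map
\[
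t\mapsto\bigl([t^{w_{k,1}}:\cdots:t^{w_{k,m_k}}]\bigr)_k
\]
embeds \(T\) in \(\PP\). Let \(X'\) be the closure of \(T\), and let
\(\pi\colon X\to X'\) be any toric resolution. For a primitive ray generator
\(\rho\) of the fan of \(X\), with divisor \(D_\rho\), put
\[
a_{\rho,k}=-\min_j\langle\rho,w_{k,j}\rangle,\qquad
c_\rho=-\sum_ka_{\rho,k}\beta_k-\langle\rho,\gamma\rangle .
\]
The hyperplane bundle of \(\PP V_k\) pulls back to
\(\mathcal{L}_k^{-1}=\sO_X(\sum_\rho a_{\rho,k}D_\rho)\). Let
\(I=\{\rho\mid c_\rho\in\ZZ\}\) and \(D_I=\bigcup_{\rho\in I}D_\rho\).

Fix \(b=(b_1,\ldots,b_r)\in V^\vee\). The linear form \(b_k\) gives a section
of \(\mathcal{L}_k^{-1}\), which on \(T\) is the Laurent polynomial
\(b_k(t)=\sum_jb_{k,j}t^{w_{k,j}}\). Removing the zeros of these sections, set
\[
X_b=X\setminus\bigcup_k\{b_k=0\},\qquad
U_b=X_b\setminus\bigcup_{\rho\notin I}D_\rho,\qquad
T_b=T\cap X_b=U_b\setminus D_I .
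\]
The branches of
\[
\phi=t^{-\gamma}\,b_1(t)^{\beta_1}\cdots b_r(t)^{\beta_r}
\]
span a local system of rank one on \(T_b\). Near a point of \(X_b\), let
\(z_\rho\) be local equations of the toric divisors through that point. Then
\(b_k(t)\) is a unit times \(\prod z_\rho^{-a_{\rho,k}}\), so
\begin{equation}
\label{eq:phi}
\phi=(\text{unit})\cdot\prod z_\rho^{c_\rho}.
\end{equation}
Hence the local system extends to \(U_b\). We denote the extension by
\(\sL_{\beta,b}\), or by \(\sL\). For \(\gamma=0\), the objects \(I\), \(U_b\)
and \(\sL_{\beta,b}\) are those of \cite{LZ23}.
\end{situation}

\begin{theorem}
\label{thm:main}
Assume \textup{(H1)} and \textup{(H2)}. Then for every \(b\in V^\vee\),
\[
\Sol_b\cong\HH_n(U_b,U_b\cap D_I;\sL_{\beta,b}).
\]
\end{theorem}

Theorem~\ref{thm:intro} is a special case with \(r=1\). There \(d\) divides
every \(a_{\rho,1}\), so \(D_I=D\).

\begin{instance}
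Take
\[
A=\begin{bmatrix}1&1&1\\-2&0&1\end{bmatrix},\qquad\beta=(-1/2,0).
\]
Then \(X'\) is a cuspidal cubic, \(X=\PP^1\), and \(D_I=\{0\}\). Write
\(b(t)=t^{-2}q(t)\). We have \(U_b=\CC\setminus\{q=0\}\) and
\(\phi=t\,q^{-1/2}\). If \(q\) has three distinct roots, the theorem gives
three independent solutions. For \(q=t^2\) it gives \(\HH_1(\CC^*;\CC)=\CC\),
and for \(q=1\) it gives \(\HH_1(\CC,\{0\};\CC)=0\).
\end{instance}

\section{Generalities on Stein spaces and sheaves}
\label{sec:general}

Besides the holomorphic Poincar\'e lemma, proper base change and the K\"unneth
formula, we use three textbook facts.

\begin{situation}
\label{sit:cartan}
Let \(\fJ\subset\CC[y]\) be a radical ideal, and regard its zero set
\(W\subset V\) as a reduced complex space. Then
\[
\sO(W)=\sO(V)/\fJ\sO(V),\qquad\HH^q(W,\sO_W)=0\quad(q>0).
\]
This is Cartan's Theorem~B \cite{GR}, together with the fact that \(\fJ\)
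generates the analytic ideal sheaf of \(W\) \cite[no.~6]{Ser}.
\end{situation}

\begin{situation}
\label{sit:frechet}
A continuous linear map of Fr\'echet spaces with finite-dimensional cokernel
has closed image, by the open mapping theorem. We give \(\sO(V)\) the Fr\'echet
topology of uniform convergence on compact sets. The elements of its continuous
dual \(\sO(V)'\) are called \emph{analytic functionals}.
\end{situation}

\begin{situation}
\label{sit:relative}
Let \(U\) be a complex algebraic variety, \(Z\) a Zariski closed subset, and
\(\sL\) a local system of finite rank on \(U\). The extension by zero of
\(\sL^\vee|_{U\setminus Z}\) to \(U\) has cohomology \(\HH^q(U,Z;\sL^\vee)\).
This space is finite-dimensional and dual to \(\HH_q(U,Z;\sL)\). See
\cite[Chapters~2 and~4]{Dim}.
\end{situation}

\section{Reduction to analytic functionals}
\label{sec:reduction}

\begin{situation}
\label{sit:N}
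Let \(\fJ\subset\CC[y]\) be the ideal generated by the binomials
\(y^{\nu_+}-y^{\nu_-}\) with \(A\nu_+=A\nu_-\) and by the \(r\) polynomials
\(\langle b_k,y_k\rangle-1\), where
\(\langle b_k,y_k\rangle=\sum_jb_{k,j}y_{k,j}\). Put
\(g_{k,i}=\sum_jw^i_{k,j}b_{k,j}y_{k,j}\), and define differential operators on
\(V\) by
\[
\nabla_i=\sum_{k,j}(w^i_{k,j}-g_{k,i})\,y_{k,j}\frac{\partial}{\partial y_{k,j}}
+\sum_k\beta_kg_{k,i}-\gamma_i\qquad(1\le i\le n).
\]
Finally, let
\[
N=\fJ\sO(V)+\sum_i\nabla_i\sO(V)\subset\sO(V).
\]
\end{situation}

\begin{proposition}
\label{prop:functional}
Under \textup{(H1)}, we have \(\Sol_b\cong\{\mu\in\sO(V)'\mid\mu(N)=0\}\).
\end{proposition}

\begin{proof}
Call a family \((\xi_\nu)_{\nu\in\NN^m}\) of complex numbers \emph{admissible}
if \(|\xi_\nu|\le R^{|\nu|+1}\) for some \(R>0\) and all \(\nu\). By Cauchy's
inequalities, taking Taylor coefficients is a bijection from
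\(\sO_{V^\vee,b}\) onto the admissible families. Likewise, taking the moments
\(\mu(y^\nu)\) is a bijection from \(\sO(V)'\) onto the admissible families.

Put \(|\nu_k|=\sum_j\nu_{k,j}\) and
\[
[\beta]_\nu=\prod_{k=1}^r\beta_k(\beta_k-1)\cdots(\beta_k-|\nu_k|+1).
\]
The ratios \(|\beta_k-q|/(q+1)\), for \(q\in\NN\), are nonzero by (H1) and tend
to \(1\). Also \(1\le(\prod_k|\nu_k|!)/\nu!\le m^{|\nu|}\). Hence
\(C^{-|\nu|}\le|[\beta]_\nu|/\nu!\le C^{|\nu|}\) for some constant \(C\). The
rule
\begin{equation}
\label{eq:moments}
(\partial^\nu F)(b)=[\beta]_\nu\,\mu(y^\nu)\qquad(\nu\in\NN^m)
\end{equation}
therefore defines a linear bijection between germs \(F\in\sO_{V^\vee,b}\) and
functionals \(\mu\in\sO(V)'\).

We now translate the equations. The Leibniz rule and \eqref{eq:moments} give
\[
\partial^\nu(x_{k,j}\partial_{k,j}F)(b)
=[\beta]_\nu\,\mu\Bigl(\bigl(\nu_{k,j}+(\beta_k-|\nu_k|)\,b_{k,j}y_{k,j}\bigr)y^\nu\Bigr).
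\]
Taking linear combinations, we obtain
\begin{align*}
\partial^\nu(E_kF)(b)
&=[\beta]_\nu\,(\beta_k-|\nu_k|)\,\mu\bigl((\langle b_k,y_k\rangle-1)y^\nu\bigr),\\
\partial^\nu(E'_iF)(b)&=[\beta]_\nu\,\mu(\nabla_iy^\nu).
\end{align*}
If \(A\nu_+=A\nu_-\), the first \(r\) rows of \(A\) show that
\([\beta]_{\nu+\nu_+}=[\beta]_{\nu+\nu_-}\). So
\[
\partial^\nu(\partial^{\nu_+}F-\partial^{\nu_-}F)(b)
=[\beta]_{\nu+\nu_+}\,\mu\bigl((y^{\nu_+}-y^{\nu_-})y^\nu\bigr).
\]
In these three identities the scalars in front of \(\mu\) are nonzero by (H1).
Thus \(F\) is a solution if and only if \(\mu\) kills
\(\fJ+\sum_i\nabla_i\CC[y]\). Polynomials are dense in \(\sO(V)\), so this is
equivalent to \(\mu(N)=0\).
\end{proof}

The next lemma gives the geometric meaning of \(\fJ\) and \(\nabla_i\).

\begin{lemma}
\label{lem:W}
The ideal \(\fJ\) is radical, and \(y\mapsto([y_1],\ldots,[y_r])\) identifies
its zero set \(W\) with \(X'\setminus\bigcup_k\{b_k=0\}\). The \(\nabla_i\)
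induce commuting operators on \(\sO_W\), and on the dense open subset
\(T_b\subset W\) we have
\begin{equation}
\label{eq:nabla}
\nabla_if=\phi^{-1}\,t_i\partial_{t_i}(\phi f).
\end{equation}
\end{lemma}

\begin{proof}
The binomials span the kernel of the homomorphism
\(y_{k,j}\mapsto s_kt^{w_{k,j}}\), which is the multihomogeneous prime ideal of
\(X'\). Imposing \(\langle b_k,y_k\rangle=1\) for all \(k\) dehomogenizes this
ideal in the affine chart \(\{b_1\cdots b_r\ne0\}\) of \(\PP\). This proves the
first assertion. (If some \(b_k=0\), the chart is empty and \(\fJ=(1)\).)

On \(T_b\) we have \(y_{k,j}=t^{w_{k,j}}/b_k(t)\), and hence
\[
t_i\partial_{t_i}\log b_k(t)=g_{k,i},\qquad
t_i\partial_{t_i}y_{k,j}=(w^i_{k,j}-g_{k,i})\,y_{k,j}.
\]
By the chain rule, \eqref{eq:nabla} holds on \(T_b\) for every local
holomorphic function \(f\) on \(V\). Since \(T_b\) is dense in \(W\), it
follows that \(\nabla_if\) vanishes on \(W\) whenever \(f\) does, and that the
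induced operators commute.
\end{proof}

\section{A local computation on the toric boundary}
\label{sec:local}

\begin{situation}
Let \(\sK^\bullet\) be the Koszul complex of \(\nabla_1,\ldots,\nabla_n\)
acting on \(\sO_W\). Thus \(\sK^q=\sO_W\otimes\bigwedge^q\CC^n\) is a free
\(\sO_W\)-module. We denote the basis of \(\CC^n\) by the symbols
\(\dd t_i/t_i\), so that the differential is
\[
\nabla(f\otimes\eta)=\sum_i\nabla_if\otimes\frac{\dd t_i}{t_i}\wedge\eta .
\]
For \(Y=W\), \(X_b\) or \(U_b\), let \(\sF_Y\) be the extension by zero of
\(\sL^\vee|_{T_b}\) to \(Y\). We shall show that \(\sK^\bullet\) resolves
\(\sF_W\).
\end{situation}

We begin with a standard fact about toric varieties.

\begin{lemma}
\label{lem:facet}
For each \(p\in W\setminus T_b\), there is a facet form \(\ell\) such that
\(\ell(\mathbf{a}_{k,j})=0\) whenever \(p_{k,j}\ne0\).
\end{lemma}

\begin{proof}
Otherwise the sum of the columns \(\mathbf{a}_{k,j}\) with \(p_{k,j}\ne0\) is
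interior to \(\mathbb{R}_{\ge0}A\). A positive integer multiple of this sum is
then a combination of all the columns with positive integer coefficients. The
corresponding binomial vanishes at \(p\), so all \(p_{k,j}\) are nonzero. The
binomial equations now say that \(\mathbf{a}_{k,j}\mapsto p_{k,j}\) extends to
a homomorphism \(\ZZ^{r+n}\to\CC^*\). Thus \(p_{k,j}=s_kt^{w_{k,j}}\) for some
\((s,t)\in(\CC^*)^r\times T\), and \(p\in T_b\), a contradiction.
\end{proof}

\begin{lemma}
\label{lem:invertible}
Assume \textup{(H2)}. For each \(p\in W\setminus T_b\), there is a
\(v\in\ZZ^n\) such that \(\nabla_v=\sum_iv_i\nabla_i\) is bijective on
\(\sO_{W,p}\).
\end{lemma}

\begin{proof}
Write the form in Lemma~\ref{lem:facet} as
\(\ell=(\alpha,v)\in\ZZ^r\times\ZZ^n\), and put
\[
d_{k,j}=\ell(\mathbf{a}_{k,j})=\alpha_k+\langle v,w_{k,j}\rangle\in\NN .
\]
Since \(\langle b_k,p_k\rangle=1\), we may renumber the columns so that
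\(p_{k,1}\ne0\) for every \(k\). Then \(d_{k,1}=0\), and the functions
\[
u_{k,j}=\frac{y_{k,j}}{y_{k,1}}-\frac{p_{k,j}}{p_{k,1}}\qquad(j\ge2)
\]
are coordinates on \(\PP\) centered at \(p\). Because \(p_{k,j}=0\) whenever
\(d_{k,j}>0\), the element
\(\lambda^v=(\lambda^{v_1},\ldots,\lambda^{v_n})\in T\) acts by
\(u_{k,j}\mapsto\lambda^{d_{k,j}}u_{k,j}\). This action preserves \(X'\). Its
infinitesimal generator
\[
\theta=\sum d_{k,j}\,u_{k,j}\frac{\partial}{\partial u_{k,j}}
\]
therefore acts on \(\sO_{W,p}\), and it restricts to
\(\sum_iv_it_i\partial_{t_i}\) on \(T\).

Choose a branch \(h\) of \(\prod_ky_{k,1}^{\beta_k}\) near \(p\). It is a unit
of \(\sO_{W,p}\). Locally on \(T_b\), the product \(h\phi\) is a constant times
\(t^\delta\), where \(\delta=\sum_k\beta_kw_{k,1}-\gamma\). From \(d_{k,1}=0\)
we get \(\langle v,\delta\rangle=-\ell(\beta)\). By \eqref{eq:nabla} and the
density of \(T_b\),
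\[
h^{-1}\circ\nabla_v\circ h=\theta-\ell(\beta)\qquad\text{on }\sO_{W,p}.
\]

It remains to invert this operator. Let \(f\) be holomorphic on a polydisc
\(B\) centered at \(u=0\). Give \(u_{k,j}\) the weight \(d_{k,j}\), and write
\(f=\sum_{q\in\NN}f_q\), where \(f_q\) collects the terms of weight \(q\) in
the Taylor series. Then \(\theta f_q=qf_q\). By (H2), the numbers
\(|q-\ell(\beta)|\) are bounded away from zero. So
\[
Gf=\sum_{q\in\NN}\frac{f_q}{q-\ell(\beta)}
\]
converges on \(B\), and \(G\) is a two-sided inverse of \(\theta-\ell(\beta)\)
on \(\sO_{\PP,p}\).

Suppose that \(f\) vanishes on \(X'\cap B\). For \(u\in X'\cap B\) and
\(0<|\lambda|<1\), the point \(\lambda^v\cdot u\) lies in \(X'\cap B\), so
\[
\sum_q\lambda^qf_q(u)=f(\lambda^v\cdot u)=0 .
\]
Hence every \(f_q\) vanishes on \(X'\cap B\), and so does \(Gf\). Thus \(G\)
descends to \(\sO_{W,p}\), where it inverts \(\theta-\ell(\beta)\).
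\end{proof}

\begin{proposition}
\label{prop:poincare}
Under \textup{(H2)}, the complex \(\sK^\bullet\) is a resolution of \(\sF_W\).
\end{proposition}

\begin{proof}
By \eqref{eq:nabla}, multiplication by a branch of \(\phi\) identifies
\(\sK^\bullet\) locally on \(T_b\) with the holomorphic de Rham complex. So on
\(T_b\) it resolves \(\CC\phi^{-1}=\sL^\vee\).

For \(p\in W\setminus T_b\), take \(v\) as in Lemma~\ref{lem:invertible}. The
contraction \(\iota_v\), defined by \(\iota_v(\dd t_i/t_i)=v_i\), satisfies
\(\nabla\iota_v+\iota_v\nabla=\nabla_v\otimes1\). Thus an automorphism of the
complex \(\sK^\bullet_p\) is homotopic to zero, and \(\sK^\bullet_p\) is exact
in every degree, including degree \(0\).
\end{proof}

\section{The extension by zero}
\label{sec:zero}

We now pass from \(W\) to the resolution. This step is purely topological.

\begin{lemma}
\label{lem:topology}
For all \(q\), we have
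\(\HH^q(W,\sF_W)\cong\HH^q(U_b,U_b\cap D_I;\sL^\vee)\).
\end{lemma}

\begin{proof}
The map \(\pi\colon X_b\to W\) is proper and is an isomorphism over \(T_b\).
The sheaf \(\sF_{X_b}\) vanishes on the fibers over \(W\setminus T_b\). Proper
base change gives \(R\pi_*\sF_{X_b}=\sF_W\), so
\(\HH^q(W,\sF_W)\cong\HH^q(X_b,\sF_{X_b})\).

Let \(\kappa\colon U_b\to X_b\) be the inclusion. We claim that
\(\sF_{X_b}\to R\kappa_*\sF_{U_b}\) is an isomorphism. This needs checking only
at a point \(p\in X_b\cap D_\rho\) with \(\rho\notin I\), where the left side
has stalk zero. Let \(B\) be a small polydisc about \(p\), in coordinates
adapted to the toric divisors. Then
\[
(B\cap U_b,\ B\cap U_b\cap D_I)=\Delta^*\times(B',Z').
\]
Here \(\Delta^*\) is a punctured disc with coordinate \(z_\rho\), the space
\(B'\) is a product of discs and punctured discs, and \(Z'\) is a union of
coordinate hyperplanes in \(B'\). By \eqref{eq:phi}, \(\sL^\vee\) is an
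external product whose factor on \(\Delta^*\) has monodromy
\(\exp(-2\pi\sqrt{-1}\,c_\rho)\ne1\). That factor has no cohomology, so
\(\HH^\bullet(B\cap U_b,\sF_{U_b})=0\) by the K\"unneth formula. This proves
the claim.

Therefore \(\HH^q(X_b,\sF_{X_b})\cong\HH^q(U_b,\sF_{U_b})\), and
\S\ref{sit:relative} identifies the latter with the relative cohomology.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

By \S\ref{sit:cartan} and Lemma~\ref{lem:W},
\[
\sO(V)/N=\sO(W)\Big/\sum_i\nabla_i\sO(W)=\HH^n\bigl(\Gamma(W,\sK^\bullet)\bigr).
\]
The sheaves \(\sK^q\) have no higher cohomology, again by \S\ref{sit:cartan}.
So Proposition~\ref{prop:poincare} and Lemma~\ref{lem:topology} give
\begin{equation}
\label{eq:comparison}
\sO(V)/N\cong\HH^n(W,\sF_W)\cong\HH^n(U_b,U_b\cap D_I;\sL^\vee).
\end{equation}
In particular, \(N\) has finite codimension. Since \(\fJ\) is finitely
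generated, \(N\) is the image of a continuous linear map from a finite direct
sum of copies of \(\sO(V)\). By \S\ref{sit:frechet} it is closed. Hence every
linear form on \(\sO(V)\) that kills \(N\) is continuous.
Proposition~\ref{prop:functional}, \eqref{eq:comparison} and
\S\ref{sit:relative} now yield
\[
\Sol_b\cong(\sO(V)/N)^\vee\cong\HH_n(U_b,U_b\cap D_I;\sL_{\beta,b}),
\]
which proves the theorem.\qed

\medskip

As a complement, we make the isomorphism explicit when \(c_\rho>0\) for all
\(\rho\in I\). This condition holds under the hypotheses of \cite{LZ23},
because \(c_\rho\) is the value at \(-\beta\) of the nonzero linear form
\((a_{\rho,1},\ldots,a_{\rho,r},\rho)\), which is nonnegative on the columns
of \(A\).

\begin{corollary}
Assume \textup{(H1)}, \textup{(H2)}, and \(c_\rho>0\) for all \(\rho\in I\).
The solution attached to a smooth relative cycle \(\sigma\) with coefficients
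in \(\sL\) is
\[
F(x)=\int_\sigma t^{-\gamma}\prod_{k=1}^r
\Bigl(\sum_jx_{k,j}t^{w_{k,j}}\Bigr)^{\beta_k}\,\frac{\dd t}{t},
\qquad
\frac{\dd t}{t}=\frac{\dd t_1}{t_1}\wedge\cdots\wedge\frac{\dd t_n}{t_n}.
\]
\end{corollary}

\begin{proof}
A local section \(\omega\) of \(\sK^q\) pulls back to a form on \(U_b\) with
logarithmic poles along \(D_I\). By \eqref{eq:phi}, the form
\(\phi\,\pi^*\omega\) is holomorphic and restricts to zero on each component of
\(D_I\). By Stokes' theorem, integration of this form defines a morphism from
\((\pi^{-1}\sK^\bullet)|_{U_b}\) to the sheafified complex of smooth singular
cochains of \((U_b,U_b\cap D_I)\) with coefficients in \(\sL^\vee\). Both
complexes resolve \(\sF_{U_b}\), and the morphism is the identity on that
sheaf. It therefore induces \eqref{eq:comparison}, and \(\sigma\) corresponds
to the functional \(\mu(f)=\int_\sigma f\phi\,\dd t/t\).

The integrand in the statement equals
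\(\prod_k\langle x_k,y_k\rangle^{\beta_k}\,\phi\,\dd t/t\), where the powers
are taken to be \(1\) at \(x=b\). As \(\sigma\) has compact support, the
integral is holomorphic for \(x\) near \(b\). Differentiating under the
integral sign gives \eqref{eq:moments}.
\end{proof}

\end{document}
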